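# Heteroskedastic PCA up to the Ledermann Bound in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many factors can be separated efficiently from heteroskedastic noise. Let $\Sigma=L+D$, where $L$ is a $p\times p$ covariance matrix of rank $p-d$ and $D$ is an unknown diagonal matrix. Generic identifiability requires Ledermann's condition $d(d+1)/2\ge p$. For random factor spaces, the best previous algorithm requires $d^2/4>p$. We close this gap. For Gaussian loadings and every fixed $\varepsilon>0$, a polynomial-time algorithm recovers an arbitrary $D$ exactly whenever $d(d+1)/2\ge(1+\varepsilon)p$, and it is stable under sampling error. The same threshold holds for a uniformly random factor space with any moderately conditioned spectrum. The key tool is a deterministic perturbation bound for spectral functions at the hard edge.

## 1 Introduction

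Principal component analysis (PCA) reads a low-dimensional structure off the leading eigenvectors of a covariance matrix. When the coordinates have unequal noise variances, these eigenvectors are biased. The generalized spiked covariance model, also called the factor model, describes this situation by
$$\Sigma=L+D,\qquad L\succeq0,\quad \operatorname{rank}L=r,\quad D=\operatorname{diag}(\sigma_1^2,\dots,\sigma_p^2). \tag{1}$$
To find the column space of $L$, one must reconstruct its diagonal from its off-diagonal entries.

### 1.1 Heteroskedastic PCA with Many Factors

Write $d=p-r$. Forcing $\Sigma-D$ to have a $d$-dimensional kernel imposes $d(d+1)/2$ equations on $p$ unknowns. Ledermann (1937) therefore proposed the condition $d(d+1)/2\ge p$. The decomposition is generically unique when the inequality is strict (Bekker and ten Berge, 1997), and generically not unique when it fails. These results give no efficient way to find $D$.

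Algorithms with guarantees stop earlier, as the table shows. MTFA stands for minimum trace factor analysis.

| Method | Factor space | Guaranteed range |
|---|---|---|
| HeteroPCA (Zhang, Cai and Wu, 2022) | incoherent | $r\le cp$ |
| MTFA (Saunderson et al., 2012) | leverages below $1/2$ | $r<p/2$ |
| MTFA, by the ellipsoid fitting theorem (2026) | uniformly random | $d>(2+\varepsilon)\sqrt p$ |
| This paper | Gaussian loadings | $d>(\sqrt2+\varepsilon)\sqrt p$ |

The third line is the exact threshold of MTFA. The fourth cannot be improved by any method. Thus, to first order in $d$, Gaussian loadings can be recovered efficiently whenever they are identifiable.

### 1.2 Related Literature

Zhang, Cai and Wu (2022) introduced HeteroPCA and proved its minimax optimality for incoherent, well-conditioned $L$. Zhou and Chen (2023) and Li and Shkolnik (2024) removed the condition number restriction, still with small leverages. Minimizing the rank of $\Sigma-D$ is NP-hard in general (Tunçel, Vavasis and Xu, 2022).

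Saunderson et al. (2012) showed that the success of MTFA is equivalent to an ellipsoid fitting problem. Its threshold $d^2/4$ was established by Misiakiewicz and Wen (2026) and de la Cerda et al. (2026); see also Koehler and Sohn (2026). Weighted MTFA goes back to Shapiro (1982), and data-driven reweighting to Fazel, Hindi and Boyd (2003).

Our weights are computed by approximate message passing (AMP; Bayati and Montanari, 2011) with spectral denoisers. For matrix sensing, Romanov and Gavish (2018) observed that such algorithms approach the degrees-of-freedom limit, and Maillard et al. (2024) predicted that they attain it for a Wishart prior. Nguyen, Lu and Sen (2026) prove universality of AMP for rank-one sensing, which is close to our Lemma 4. Lemma 3 rests on the free Fisher information of Voiculescu (1993); He et al. (2026) obtain a related monotonicity property for rectangular matrices. Analyzing a convex minimizer through an auxiliary AMP run is an idea of Bayati and Montanari (2012).

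These sensing results do not apply to (1). Here the decisive information lies in $O(\sqrt p)$ eigenvectors with no spectral gap above them, and the data provide no starting point for AMP that is both accurate and independent of them.

### 1.3 Organization of the Paper

Section 2 gives the algorithm, the main theorems and the perturbation bound. Section 3 treats sampled data, and Section 4 discusses limitations. Section 5 proves the theorems, using technical lemmas from the Appendix.

## 2 Optimal Recovery of the Factor Decomposition

### 2.1 Notation and Preliminaries

Put $k=\sqrt p$. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms. We also use the normalized quantities
$$|M|=k^{-1/2}\|M\|_F,\qquad \langle M,N\rangle=k^{-1}\operatorname{tr}(MN),\qquad \|x\|_q=\Big(p^{-1}\sum_i|x_i|^q\Big)^{1/q},$$
and $\langle x,y\rangle=p^{-1}\sum_ix_iy_i$. Unnormalized vector norms are denoted by $\|\cdot\|_{\ell_q}$. With $\bar x$ the mean of $x$, define the adjoint maps
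$$\mathcal Ax=\sqrt k\,\operatorname{diag}(x-\bar x\mathbf 1),\qquad (\mathcal A^*M)_i=k^{3/2}\big(M_{ii}-p^{-1}\operatorname{tr}M\big).$$
The vector $[x]_m$ is $x$ with its entries clipped to $[-m,m]$.

Let $\mathcal F$ be the class of smooth functions $h$ such that $h'$ is a Schwartz function and $h(+\infty)=0$. Write $h[y,y']$ for the divided difference. For a measure $\mu$, set
$$N_\mu(h)=\int h^2\,d\mu,\qquad \Gamma_\mu(h)=\iint h[y,y']\,d\mu(y)\,d\mu(y').$$
For symmetric $Y$, the measure $\mu_Y$ gives mass $1/k$ to each eigenvalue.

Constants $c,C$ may depend on $\varepsilon$ and on fixed tuning parameters, but not on $p$. "With high probability" (w.h.p.) means with probability tending to one.

### 2.2 Methods

Fix $a=\sqrt{2+\varepsilon}$. The algorithm uses constants $E_0,b,\nu,T,b_t,m_t$ and compactly supported functions $h_0,\dots,h_T\in\mathcal F$. They depend only on $\varepsilon$ and are chosen in Section 5.4. Put
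$$f(y)=-\frac1{1+e^{y/E_0}},\qquad g(y)=y-2bf(y),\qquad \psi'=f\circ g^{-1}.$$
Our choices make $g$ increasing, so $\psi$ is strictly convex.

**Algorithm 1.** The input is $\widehat\Sigma$, the rank $r$, and a bound $\zeta\ge\|\widehat\Sigma-\Sigma\|$.

1. *Padding.* Add $W'W'^\top$ to $\widehat\Sigma$, where $W'$ has $d-\lceil ak\rceil$ independent standard Gaussian columns. Update $r$, so that now $d=\lceil ak\rceil$.
2. *Regression.* Let $\Sigma^\circ$ be $\widehat\Sigma$ with every diagonal entry replaced by $r+p^{2/3}$. Set
$$D^\circ_{ii}=\widehat\Sigma_{ii}-\widehat\Sigma_{i,-i}(\Sigma^\circ_{-i,-i})^{-1}\widehat\Sigma_{-i,i}.$$
Let $\mathcal D$ consist of the diagonal $D'$ with $\|D'-D^\circ+sI\|\le p^{0.45}$ for some $s\in[0,p]$.
3. *Convex start.* Let $D_0$ minimize $k^{-1}\operatorname{tr}\psi(\widehat\Sigma-D')-\nu p^{-1}\operatorname{tr}D'$ over $\mathcal D$. Set $Y_0=g^{-1}(\widehat\Sigma-D_0)$.
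4. *Message passing.* For $0\le t<T$, set
$$M_t=h_t(Y_t),\qquad D_{t+1}=D_t+b_t\mathcal A[\mathcal A^*M_t]_{m_t},\qquad Y_{t+1}=\widehat\Sigma-D_{t+1}+2b_tM_t.$$
5. *Weighted MTFA.* With $u=[\mathcal A^*h_T(Y_T)]_{m_T}$, output a diagonal $\widehat D$ solving
$$\max_{D'}\ \sum_i\big(d/p+k^{-3/2}u_i\big)D'_{ii}\quad\text{subject to}\quad D'\preceq\widehat\Sigma+\zeta I. \tag{2}$$

The algorithm consists of two convex programs and polynomially many linear algebra operations. As usual, we work in real arithmetic and solve convex programs to any prescribed precision in time polynomial in its logarithm.

### 2.3 Theoretical Analysis

**Theorem 1 (Gaussian loadings).** *Fix $\varepsilon>0$. Let $L=WW^\top$, where $W\in\mathbb R^{p\times r}$ has independent $N(0,1)$ entries, and suppose that*
$$d(d+1)/2\ge(1+\varepsilon)p. \tag{3}$$
*There are tuning parameters and a constant $C_0$ such that the following holds w.h.p., uniformly in $r$. For every diagonal $D$ and every symmetric $\widehat\Sigma$ with $\|\widehat\Sigma-L-D\|\le\zeta\le p^{-C_0}$, Algorithm 1 returns*
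$$\|\widehat D-D\|\le p^{C_0}\zeta .$$
*In particular, it recovers $D$ and $L$ exactly from $\Sigma$.*

Near the Ledermann bound, $WW^\top$ has condition number of order $p$. The well-conditioned case is much easier.

**Theorem 2 (Conditioned spectra).** *Let $L=U\Lambda U^\top$, where $U$ is a uniformly random orthonormal $r$-frame and $\lambda I\preceq\Lambda\preceq p^{1/5}\lambda I$ for some $\lambda>0$. Under (3), one eigendecomposition followed by (2) gives the conclusion of Theorem 1 for $\zeta\le\lambda p^{-C_0}$.*

The matching converse is classical.

**Proposition 1.** *If $d(d+1)/2<p$, then for almost every $W$ and every diagonal $D\succ0$, the matrix $WW^\top+D$ has infinitely many decompositions (1).*

*Proof.* The positive semidefinite matrices of rank $r$ form a manifold of dimension $p(p+1)/2-d(d+1)/2>p(p-1)/2$. The map to the off-diagonal entries is analytic, so it has locally constant rank outside a null set. There its fibers have positive dimension. ∎

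Both theorems finish with the following result. Note that $P_{ii}=d/p+k^{-3/2}(\mathcal A^*P)_i$ for a projection $P$ of rank $d$. The result therefore says that approximate leverage scores of the kernel suffice for exact recovery.

**Theorem 3 (Weighted MTFA).** *Let $V$ be a uniformly random orthonormal $d$-frame with $d=\lceil ak\rceil$, and let $P=VV^\top$. There is $\gamma=\gamma(a)>0$ such that the following holds w.h.p. If $L\succeq0$, $LV=0$, $\|\widehat\Sigma-L-D\|\le\zeta$, and*
$$\|u-\mathcal A^*P\|_2\le\gamma,\qquad\|u\|_\infty\le\log p,$$
*then every solution of (2) satisfies $\|\widehat D-D\|\le p^C\zeta$.*

### 2.4 A Deterministic Perturbation Analysis

Order the eigenvectors of $L$ by increasing eigenvalue, and divide them into consecutive blocks of size $\lceil k\rceil$. Let $\Pi_j$ be the projection onto the first $j$ blocks. Let $\|H\|_\square$ be the maximum of $|H_{jl}|$ over the blocks of $H$ in this basis. Put $\Omega=(I+L)^{-1/2}$ and $\|H\|_\Omega=|\Omega H\Omega|$.

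Lemma 1 verifies the following conditions for Gaussian loadings with $d=\lceil ak\rceil$.

- **(A1)** On block $j$, the eigenvalues of $I+L$ lie in $[cj^2,Cj^2]$.
- **(A2)** $\|\mathcal Ax\|_\square\le C\|x\|_2$ for all $x$.
- **(A3)** If $\|x\|_\infty\le1$, then $\mathcal Ax=A+B$ with $|B|\le C$ and $\|\Pi_jA\Pi_j\|\le C\sqrt j$ for all $j$.

By (A1),
$$\|H\|_\Omega\le C\|H\|_\square,\qquad \|H-\Pi_KH\Pi_K\|_\Omega\le CK^{-1/2}\|H\|_\square. \tag{4}$$

**Theorem 4 (Perturbation at the hard edge).** *Assume (A1)–(A3). Let $h\in\mathcal F$, $Y=L+H$ and $Y'=L+H'$, where $H,H'$ are symmetric with $\|H\|_\square,\|H'\|_\square\le C_1$. Then for every $K\ge1$,*
$$\big\|\mathcal A^*\big(h(Y)-\Pi_Kh(Y)\Pi_K\big)\big\|_1\le CK^{-1/4}, \tag{5}$$
$$|h(Y)-h(Y')|+\big\|\mathcal A^*\big(h(Y)-h(Y')\big)\big\|_1\le\varrho(\|H-H'\|_\Omega). \tag{6}$$
*Here $\varrho$ is nondecreasing, $\varrho(0+)=0$, and $C,\varrho$ do not depend on $p$.*

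No eigengap is required, and $H,H'$ may depend on $L$ in any way.

### 2.5 Proof Sketches of Main Technical Results

We first construct a reference AMP run that knows the truth and acts only on the range of $\Pi_K$. There the error behaves like a Gaussian matrix of variance parameter $\tau$. A suitable denoiser multiplies $\tau$ by nearly $2/a^2$ or less, which is a contraction precisely above the Ledermann bound.

Convexity forces Step 3 to land near a stationary point of the reference run. Theorem 4 keeps Step 4 close to that run, and Theorem 3 converts a small constant error into exact recovery.

## 3 Application to Sampled Data

**Corollary 1.** *In the setting of Theorem 1, let $\widehat\Sigma$ be the sample covariance of $n$ independent $N(0,\Sigma)$ vectors, with $\sigma_i\le\sigma_{\max}$. Let $U$ and $\widehat U$ span the leading $r$ eigenvectors of $L$ and $\widehat\Sigma-\widehat D$. If $n\ge p^C(1+\sigma_{\max}^2)^2$, then w.h.p.*
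$$\|\sin\Theta(\widehat U,U)\|\le p^C(1+\sigma_{\max}^2)/\sqrt n .$$

*Proof.* W.h.p. we may take $\zeta=C(p+\sigma_{\max}^2)\sqrt{p/n}$. The smallest nonzero eigenvalue of $L$ is at least $c$, by the singular value bound quoted in Lemma 1. Apply Theorem 1 and the Davis–Kahan theorem. ∎

## 4 Discussion

The threshold in Theorem 1 is optimal, but the power of $p$ in Corollary 1 is not optimized. We do not prove that the minimax rate of Zhang, Cai and Wu persists up to the Ledermann bound. The tuning parameters are shown to exist rather than computed, and we make no claim about performance at moderate $p$.

MTFA reaches its own threshold for every spectrum. Whether the Ledermann bound is attainable for spectra beyond those of Theorems 1 and 2 remains open.

## 5 Proofs

### 5.1 Proof of Theorem 4

**Step 1.** For $E\ge1$, condition (A1) gives
$$\|(L+E)^{-1/2}H(L+E)^{-1/2}\|_F^2\le k\|H\|_\square^2\Big(\sum_j\frac C{j^2+E}\Big)^2\le\frac{Ck\|H\|_\square^2}E .$$
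Separating the eigenvalues of this matrix that exceed $1/2$ in absolute value, we obtain
$$H=H_1+H_2,\qquad \pm H_1\preceq\tfrac12(L+E),\qquad \operatorname{rank}H_2\le Ck\|H\|_\square^2/E. \tag{7}$$
Consequently,
$$\mu_Y(-\infty,E]\le C\sqrt E,\qquad \mu_Y(-\infty,-E]\le C/E. \tag{8}$$
Let $R=(Y-\mathrm i)^{-1}$ and $R_1=(L+H_1-\mathrm i)^{-1}$. Since $L+H_1+E$ lies between $\frac12(L+E)$ and $\frac32(L+E)$,
$$\operatorname{rank}(R-R_1)\le Ck/E,\qquad \|\Omega^{-1}R_1\Omega^{-1}\|\le C_E. \tag{9}$$

**Step 2.** Let $Q$ be the spectral projection of $Y$ onto $(-\infty,E]$. Applying (7) at a level $E'\ge E$ shows that $QLQ$ has at most $Ck/E'$ eigenvalues above $3E'$. For a unit vector $v$,
$$v^\top(I-\Pi_j)v\le\min\{1,\ Cv^\top(I+L)v/j^2\}.$$
Sum this over an eigenbasis of $QLQ$ in the range of $Q$, grouping the eigenvalues dyadically. The result is
$$\operatorname{tr}Q(I-\Pi_j)\le Ck(E^{3/2}+\log j)/j^2.$$
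Split $h(Y)$ into its spectral parts on $(-\infty,1]$ and on the intervals $(2^l,2^{l+1}]$. By (8), Cauchy–Schwarz and the rapid decay of $h$,
$$|(I-\Pi_j)h(Y)|+k^{-1}\|(I-\Pi_j)h(Y)\|_*\le Cj^{-3/4}.$$

Now let $\|x\|_\infty\le1$, and write $\mathcal Ax=A+B$ as in (A3). The pairing of $B$ with $h(Y)-\Pi_Kh(Y)\Pi_K$ is at most $CK^{-3/4}$. For $A$, write this matrix as the sum of $\Pi_{2j}h(Y)\Pi_{2j}-\Pi_jh(Y)\Pi_j$ over $j=K,2K,4K,\dots$. The pairing is at most $\sum_jC\sqrt j\,j^{-3/4}\le CK^{-1/4}$. This proves (5) by duality.

**Step 3.** Use primes for the objects associated with $Y'$. By (9), the matrix $R-R'=R(H'-H)R'$ differs from $R_1(H'-H)R_1'$ by a matrix of rank at most $Ck/E$. Since $\|R-R'\|\le2$,
$$|R-R'|^2\le C/E+C_E\|H-H'\|_\Omega^2.$$
Let $\pi_{ij}$ be the squared inner products of the eigenvectors of $Y$ and $Y'$, with eigenvalues $y_i,y_j'$. For any function $\phi$,
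$$\|\phi(Y)-\phi(Y')\|_F^2=\sum_{i,j}\pi_{ij}|\phi(y_i)-\phi(y_j')|^2. \tag{10}$$
A smooth compactly supported $h$ satisfies $|h(y)-h(y')|\le C|(y-\mathrm i)^{-1}-(y'-\mathrm i)^{-1}|$. Hence $|h(Y)-h(Y')|\le C|R-R'|$. A general $h\in\mathcal F$ is handled by truncation, using (8).

Finally, (5) and (A2) bound the second term in (6) by $CK|h(Y)-h(Y')|+CK^{-1/4}$. Optimizing over $E$ and $K$ completes the proof. ∎

By (8) and the bound $|h[y,y']|\le C/((1+y_+)(1+y'_+))$, the quantities $\int h\,d\mu_Y$, $N_{\mu_Y}(h)$ and $\Gamma_{\mu_Y}(h)$ are also uniformly continuous in $\|\cdot\|_\Omega$.

### 5.2 Proof of Theorem 3

Let $\omega_i=d/p+k^{-3/2}u_i$ and $e_i=\omega_i-P_{ii}$. W.h.p. $\|\mathcal A^*P\|_\infty\le\log p$, so
$$\|e\|_{\ell_2}\le\gamma k^{-1/2},\qquad \|e\|_\infty\le2k^{-3/2}\log p.$$
For small $\gamma$, Lemma 2 gives
$$\Big|\sum_ie_i\delta_i\Big|\le\tfrac12\|V^\top\operatorname{diag}(\delta)V\|_*\qquad\text{for all }\delta.$$

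Take $\operatorname{diag}(\delta)=D-\widehat D+2\zeta I$. Feasibility of $\widehat D$ implies $V^\top\operatorname{diag}(\delta)V\succeq0$, so its nuclear norm equals $\sum_iP_{ii}\delta_i$. Since $D$ is also feasible, $\sum_i\omega_i\delta_i\le2\zeta\sum_i\omega_i\le4d\zeta$. The nuclear norm is therefore at most $8d\zeta$. A second application of Lemma 2 gives $\|\delta\|_\infty\le p^C\zeta$. ∎

### 5.3 Proof of Theorem 2

Concentration on the sphere gives $\max_i|L_{ii}-p^{-1}\operatorname{tr}L|\le C\|L\|\sqrt{\log p/p}$ w.h.p. Let $\widehat V$ contain the eigenvectors for the $d$ smallest eigenvalues of $\widehat\Sigma$ with its diagonal deleted. By Davis–Kahan, $\|\widehat V-V_0\|\le\beta:=p^{-0.29}$ for some orthonormal basis $V_0$ of $\ker L$.

Draw an independent uniform frame $\Xi\in\mathbb R^{d\times\lceil ak\rceil}$, and let $\widehat P=\widehat V\Xi\Xi^\top\widehat V^\top$. The frame $V=V_0\Xi$ is uniform, satisfies $LV=0$, and w.h.p. has row norms at most $Ck^{-1/2}$. With $P=VV^\top$, the diagonal of $\widehat P-P$ has $\ell_2$ norm at most $C(\beta+\sqrt k\beta^2)$. Hence
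$$\|\mathcal A^*(\widehat P-P)\|_2\le C(\sqrt k\beta+k\beta^2)\to0.$$
Apply Theorem 3 to $u=[\mathcal A^*\widehat P]_{\log p}$, with $\lceil ak\rceil$ in place of $d$ in (2). ∎

### 5.4 Proof of Theorem 1

For large $p$, (3) implies $d\ge\lceil ak\rceil$, and padding preserves the model. So assume $d=\lceil ak\rceil$. Let $V$ be a uniform basis of $\ker L$ and $P=VV^\top$. All estimates below hold w.h.p. For large $C_0$, the error $\widehat\Sigma-\Sigma$ contributes only $o(1)$ to them, so we omit it until the last step.

**Step 1. The Gaussian model and the tuning.** A *GOE family with covariance $(C_{st})$* is a collection of jointly Gaussian orthogonally invariant symmetric matrices $Z_t$ whose corresponding off-diagonal entries have covariance $C_{st}/k$. Their block norms are at most $C\sqrt{C_{tt}}$.

Consider the quantities
$$k^{-1}\operatorname{tr}h(L+Z_t),\qquad \langle h(L+Z_s),\tilde h(L+Z_t)\rangle,\qquad\langle P,h(L+Z_t)\rangle.$$
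If all matrices are restricted to the range of $\Pi_K$, these converge by Lemma 1 and asymptotic freeness. By (4) and Theorem 4, their limits converge as $K\to\infty$ to the limits for the unrestricted matrices. These limits are continuous in the covariance.

Let $\mu_\tau$ be the limit of $\mu_{L+Z}$ for variance parameter $\tau$, and abbreviate $N_\tau=N_{\mu_\tau}$, $\Gamma_\tau=\Gamma_{\mu_\tau}$. Fix $C_2$ and let $\tau\le C_2\sqrt{E_0}$. For large $E_0$, the rank in (7) at level $E_0$ is less than $k$. Thus
$$\mu_\tau[-E_0,2E_0]\ge c\sqrt{E_0},\qquad \mu_\tau(-\infty,vE_0]\le C\sqrt{vE_0}\quad(v\ge1),$$
with $c,C$ independent of $C_2$. Since $f$ is increasing, $\Gamma_\tau(f)\ge c$ and $N_\tau(f)\le C\sqrt{E_0}$.

Choose first $C_2$ and then $E_0$ large. The continuous positive map $\tau\mapsto2N_\tau(f)/\Gamma_\tau(f)^2$ sends $[0,C_2\sqrt{E_0}]$ into itself, so it has a fixed point $\tau_0>0$. Set
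$$b=1/\Gamma_{\tau_0}(f),\qquad \nu=-\int f\,d\mu_{\tau_0}.$$
For large $E_0$ we also have
$$\kappa:=2b\|f'\|_\infty<1. \tag{11}$$
Hence $g$ is increasing, and $\psi'\in\mathcal F$ has a strictly positive derivative.

Fix $\theta\in(2/a^2,1)$. By Lemma 3, we can successively choose compactly supported $h_t$ such that, with $b_t=1/\Gamma_{\tau_t}(h_t)$,
$$\tau_{t+1}:=2b_t^2N_{\tau_t}(h_t)\le\theta\tau_t.$$
Let $\chi$ be a smooth bump function with $\chi(0)=1$ that vanishes on the nonzero spectrum of $L$. By Theorem 4, the limit of $|\chi(L+Z)-P|$ tends to zero with $\tau$. Choose $T$ so large that at variance $\tau_T$,
$$\sqrt2\,\lim|\chi(L+Z)-P|+|\Gamma_{\tau_T}(\chi)|\sqrt{\tau_T}\le\gamma/3, \tag{12}$$
and set $h_T=\chi$.

**Step 2. A reference run.** We construct $K=K_p\to\infty$ with $K\le\log p$, centered vectors $x_t^*$ with bounded $\|\cdot\|_2$ norm, and symmetric $H_t^*$ with bounded block norm. With $M_t^*=h_t(L+H_t^*)$ and $M^*=f(L+H_0^*)$, they will satisfy the following.

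- **(a)** We have $\|x_0^*\|_\infty\le2K^{1/10}$, $\|\mathcal A^*M^*\|_2=o(1)$ and $k^{-1}\operatorname{tr}M^*=-\nu+o(1)$. Moreover, $|H_0^*-\Pi_K(\mathcal Ax_0^*)\Pi_K-2bM^*|=o(1)$.
- **(b)** Both $\|x^*_{t+1}-x_t^*+b_t\mathcal A^*M_t^*\|_2$ and $\|H^*_{t+1}-\mathcal Ax^*_{t+1}-2b_tM_t^*\|_\Omega$ are $o(1)$.
- **(c)** Each $\mathcal A^*M_t^*$ is within $o(1)$, in $\|\cdot\|_2$, of a vector with bounded $\|\cdot\|_4$ norm. Moreover, $\|\mathcal A^*(M_T^*-P)\|_2\le\gamma/2$.

First fix $K$ and an integer $T_0$. The first $K$ blocks of eigenvectors can be written as $G(G^\top G)^{-1/2}$ with $G$ standard Gaussian. Since $G^\top G/p=I+O(k^{-1/2})$, the restriction of $\mathcal A$ to these blocks agrees with the operator $\mathcal G$ of Lemma 4, up to centering and an error $o(1)$. Centering is harmless because the iterates in that lemma have mean $o(1)$.

Let $X$ be the restriction of $L$. Run the recursion of Lemma 4 from variance $\tau_0$, for $T_0$ steps with $f$ and then with $h_0,h_1,\dots$. Relabel time so that $h_0$ is used at time $0$. As $K\to\infty$, its coefficients and variances converge to those of Step 1.

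In that limit the first $T_0$ steps have constant variance $\tau_0$. For a stationary Gaussian pair with correlation $\rho$, the Hermite expansion gives $\mathbb E\|F(Z)-F(Z')\|^2\le2(1-\rho)\mathbb E\|\nabla F\|^2$, in standardized coordinates. Apply this to $F(Z)=f(L+Z)$. During the steps with $f$, the limiting values satisfy
$$\|x_{t+2}-x_{t+1}\|_2^2=2b^2|M_{t+1}-M_t|^2\le2b^2\iint f[y,y']^2\,d\mu_{\tau_0}d\mu_{\tau_0}\;\|x_{t+1}-x_t\|_2^2.$$
The factor on the right is at most $\kappa$, by (11). So consecutive iterates become arbitrarily close as $T_0$ grows. The same holds for one further step with $f$, whose increment is $-b\,\mathcal G^*f(X+Z_0)$.

Now let $T_0$ and $K$ increase sufficiently slowly with $p$. Take $H_t^*$ to be $Z_t$ extended by zero; its block norm is bounded by (A2). Take $x_t^*$ to be $x_t$ centered, after first clipping $x_0$ at $K^{1/10}$.

The moment bounds in Lemma 4(ii) do not depend on $K$. Clipping therefore changes $x_0$ by $O(K^{-2})$ in $\|\cdot\|_2$, and changes $\Pi_K(\mathcal Ax_0)\Pi_K$ by $O(K^{-1})$ in $|\cdot|$. Outside the first $K$ blocks, $M^*$ equals $f(L)$, whose block norms have sum $o(1)$. Properties (a) and (b) now follow from the recursion, (A2) and (4). Property (c) follows from Lemma 4(ii) and (12).

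**Step 3. The regression estimate.** Write $\Sigma^\circ=L+\Delta$ with $\Delta$ diagonal. Its entries $r+p^{2/3}-L_{ii}$ lie in $[\frac12p^{2/3},2p^{2/3}]$. Let $w_i$ be row $i$ of $W$. Woodbury's identity gives
$$D^\circ_{ii}-D_{ii}=w_i^\top B_iw_i,\qquad B_i=(I+W_{-i}^\top\Delta_{-i}^{-1}W_{-i})^{-1}.$$
The matrix $B_i$ is independent of $w_i$. By (A1) and interlacing, $\|B_i\|_F^2\le\operatorname{tr}B_i\le Ckp^{1/3}$. Also, $\operatorname{tr}B_i$ is within $1$ of $s_0=\operatorname{tr}(I+W^\top\Delta^{-1}W)^{-1}\in[0,p]$. The Hanson–Wright inequality yields
$$\|D^\circ-D-s_0I\|\le Cp^{5/12}\sqrt{\log p}.$$
By (a), it follows that $D-\mathcal Ax_0^*\in\mathcal D$.

**Step 4. The convex start.** Parametrize $\mathcal D$ by $\Sigma-D'=L+\mathcal Ax+sI$ with $x$ centered. Let $(x_0,s_*)$ correspond to $D_0$. We claim that
$$\|x_0-x_0^*\|_2+|s_*|=o(1). \tag{13}$$
Suppose that the left side exceeds $2\eta$ for a fixed $\eta>0$. On the segment from $(x_0^*,0)$ to $(x_0,s_*)$, choose $(x,s)$ with $\|x-x_0^*\|_2+|s|=\eta$. Put
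$$Y=L+\mathcal Ax+sI,\qquad \widetilde Y=g(L+H_0^*)=L+H_0^*-2bM^*,\qquad \Delta=\mathcal A(x-x_0^*)+sI.$$
Both $Y-L$ and $\widetilde Y-L$ have bounded block norm, and $\psi'(\widetilde Y)=M^*$.

By convexity, $\langle\psi'(Y),\Delta\rangle+\nu s\le o(1)$. This remains true if $D_0$ is only an $o(1)$-approximate minimizer. By (a), $\langle M^*,\Delta\rangle+\nu s=o(1)$. Thus $J=\psi'(Y)-\psi'(\widetilde Y)$ satisfies $\langle J,\Delta\rangle\le o(1)$.

Again by (a), up to an error $o(1)$ in $|\cdot|$,
$$Y-\widetilde Y=\Delta+\big(\mathcal Ax_0^*-\Pi_K(\mathcal Ax_0^*)\Pi_K\big). \tag{14}$$
By (5), the pairing of $J$ with the last term is $O(K^{1/10-1/4})$. In the notation of (10), we conclude that
$$k^{-1}\sum_{i,j}\pi_{ij}\big(\psi'(y_i)-\psi'(\tilde y_j)\big)(y_i-\tilde y_j)=\langle J,Y-\widetilde Y\rangle\le o(1).$$
Since $\psi''>0$, every smooth compactly supported $\phi$ satisfies
$$|\phi(y)-\phi(y')|^2\le C(\psi'(y)-\psi'(y'))(y-y').$$
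By (10) and (8), the resolvents of $Y$ and $\widetilde Y$ at $\mathrm i$ therefore satisfy $|R-\widetilde R|=o(1)$.

We next transfer this to the kernel of $L$. Let $S=(Y-\mathrm i)V$ and $\widetilde S=(\widetilde Y-\mathrm i)V$. Then
$$V^\top(Y-\widetilde Y)V=S^\top(\widetilde R-R)\widetilde S.$$
Because $LV=0$, the block bounds give
$$|\Pi_jS|\le C\sqrt j,\qquad|\Omega S|\le C,\qquad |\Omega(I-\Pi_j)S|\le Cj^{-1/2},$$
and likewise for $\widetilde S$. Split each of $S,\widetilde S$ using $\Pi_j$ and $I-\Pi_j$.

- For fixed $j$, the term containing $\Pi_j$ twice is a matrix of rank $o(k)$ plus one of nuclear norm $o(k)$. To see this, separate the singular values of $\widetilde R-R$ above $|\widetilde R-R|^{1/2}$.
- By (9), the other terms form a matrix of rank $Ck/E$ plus one of nuclear norm at most $C_Ekj^{-1/2}$.

Since $|V^\top(Y-\widetilde Y)V|\le C$, we obtain
$$k^{-1}\|V^\top(Y-\widetilde Y)V\|_*\le CE^{-1/2}+C_Ej^{-1/2}+o(1).$$
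Let $j\to\infty$ and then $E\to\infty$. Together with (14), this gives $\|V^\top\Delta V\|_*=o(k)$.

Apply Lemma 2 to the diagonal $\delta$ of $\Delta$. It gives $\|\delta''\|_{\ell_2}=o(k^{3/2})$. The definition of $\mathcal D$ gives $\|\delta\|_\infty\le Ck^{0.9}$, so $\|\delta'\|_{\ell_2}\le Ck^{1.4}$. Hence $\|x-x_0^*\|_2=o(1)$. By (A2), $V^\top\Delta V=sI+o(1)$ in $|\cdot|$, so $s=o(1)$ as well. This contradicts the choice of $(x,s)$ and proves (13).

Finally, $g^{-1}(y)=y+2b\psi'(y)$. By (13), (4) and Theorem 4, the matrix $H_0=Y_0-L$ satisfies $\|H_0-H_0^*\|_\Omega=o(1)$.

**Step 5. Following the reference run.** Write $\Sigma-D_t=L+\mathcal Ax_t+s_*I$ and $H_t=Y_t-L$. Set
$$e_t=\|x_t-x_t^*\|_2+\|H_t-H_t^*\|_\Omega .$$
While these errors are at most $1$, the block norms of the $H_t$ are bounded independently of the clipping levels. By (6) and (c),
$$\big\|[\mathcal A^*h_t(Y_t)]_{m_t}-\mathcal A^*M_t^*\big\|_2\le\sqrt{2m_t\varrho(e_t)}+C/m_t+o(1). \tag{15}$$
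Using (b), (A2) and (4), we get
$$e_{t+1}\le C\Big(e_t+\varrho(e_t)+\sqrt{m_t\varrho(e_t)}+1/m_t\Big)+o(1).$$

Choose the constants backwards. First choose $m_T$ and a tolerance for $e_T$ that make the right side of (15) less than $\gamma/2$. Then choose $m_{T-1}$ and a tolerance for $e_{T-1}$, and so on. Since $e_0=o(1)$, all tolerances are met. By (c), $\|u-\mathcal A^*P\|_2\le\gamma$, and Theorem 3 completes the proof. ∎

## Appendix: Technical Lemmas

We use the following case of the restricted isometry theorem for independent subexponential columns (Adamczak et al., 2011, Section 3). Let $g_1,\dots,g_p$ be independent $N(0,I_m)$ vectors with $m\asymp k$, and let $X_i=g_ig_i^\top-I$. With probability at least $1-Ce^{-ck^{1/3}}$,
$$\Big\|\sum_i\delta_iX_i\Big\|_F\le Ck\|\delta\|_{\ell_2}\quad\text{for all }\delta, \tag{16}$$
$$\Big\|\sum_i\delta_iX_i\Big\|_F^2=\big(1+O(k^{-1/3})\big)m^2\|\delta\|_{\ell_2}^2\quad\text{for all $16m$-sparse }\delta. \tag{17}$$

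**Lemma 1.** *Let $L=WW^\top$ with $d=\lceil ak\rceil$. W.h.p., (A1)–(A3) hold and the nonzero eigenvalues of $L$ exceed $c$. Moreover, $\mu_L$ converges vaguely in probability to a measure depending only on $a$.*

*Proof.* For a square standard Gaussian matrix, the $j$th smallest singular value is of order $j/\sqrt p$ with probability $1-Ce^{-cj^2}$ (Szarek, 1991). The least singular value of $W$ is at least $cd/\sqrt p$ w.h.p. (Rudelson and Vershynin, 2009). By interlacing, the $j$th smallest eigenvalue of $L$ is of order $(j/k)^2$ for all $j>d$. This gives (A1) and the lower bound.

For $z<0$ and $R=(L-z)^{-1}$, Gaussian integration by parts yields
$$p+(d+1+z)\,\mathbb E\operatorname{tr}R+z\,\mathbb E(\operatorname{tr}R)^2+z\,\mathbb E\operatorname{tr}R^2=0.$$
The Poincaré inequality gives $\operatorname{Var}(k^{-1}\operatorname{tr}R)=O(1/k)$. So $k^{-1}\operatorname{tr}R$ converges to the positive root $m$ of $1+am+zm^2=0$. With (A1), this determines the limit of $\mu_L$.

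The eigenvector matrix $O$ is Haar distributed and independent of the eigenvalues. Represent any two blocks as $G(G^\top G)^{-1/2}$. Then (16) and a union bound give (A2).

For (A3), let $\mathcal C$ be the convex set of matrices whose leading $j$ blocks have spectral norm at most $C\sqrt j$ for every $j$. Fix a sign vector $x$. Concentration on the sphere and a net of size $9^{j\lceil k\rceil}$ show that $O^\top(\mathcal Ax)O\in\mathcal C$ with probability at least $1/2$.

The Frobenius distance of this matrix from $\mathcal C$ is a $4\sqrt k$-Lipschitz function of $O$. By concentration on the orthogonal group, it exceeds $C\sqrt k$ with probability at most $4^{-p}$. Take a union bound over sign vectors, and extend to the cube by convexity. ∎

**Lemma 2.** *Let $V$ be as in Theorem 3. For $\delta\in\mathbb R^p$, let $\delta'$ retain the $16d$ entries of largest magnitude, and let $\delta''=\delta-\delta'$. W.h.p., for all $\delta$,*
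$$\|V^\top\operatorname{diag}(\delta)V\|_*\ge c\big(k^{-1/2}\|\delta''\|_{\ell_2}+k^{-7/6}\|\delta'\|_{\ell_1}\big).$$

*Proof.* Write $V=G(G^\top G)^{-1/2}$ and $H(\delta)=\sum_i\delta_ig_ig_i^\top$. It suffices to prove
$$\|H(\delta)\|_*\ge c\big(k^{3/2}\|\delta''\|_{\ell_2}+k^{5/6}\|\delta'\|_{\ell_1}\big). \tag{18}$$
Put $s=16d$ and $n=d(d+1)/2$. Note that $n/p\to a^2/2>1$.

*A small-ball estimate.* For a nonnegative function $\phi$, Weyl's integration formula gives
$$\int\prod_j\phi(\theta_j)\,d\Theta\le C^{d^2}\Big(\int(1+\theta^2/d)^{(d-1)/2}\phi(\theta)\,d\theta\Big)^d, \tag{19}$$
where $\Theta$ ranges over symmetric matrices with eigenvalues $\theta_j$. Here we bound $|\theta_i-\theta_j|$ by $\sqrt{d(1+\theta_i^2/d)(1+\theta_j^2/d)}$. Weyl's constant is at most $C^{d^2}d^{-d(d-1)/4}$, as the Gaussian integral shows.

Taking $\phi(\theta)=e^{-2\sqrt d|\theta|}$ shows that the nuclear ball of radius $d^{3/2}$ has volume at most $C^{d^2}$.

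Fix $\delta$ with $\sum_i\min(\delta_i^2,1/s)\ge1/4$. By concavity of the logarithm, the characteristic function of $H(\delta)$ has modulus
$$\prod_{i,j}(1+4\delta_i^2\theta_j^2)^{-1/4}\le\prod_j(1+4\theta_j^2/s)^{-s/16}\le4^{d^2}\prod_j(1+\theta_j^2/d)^{-d}.$$
By (19), the density of $H(\delta)$ is at most $C^{d^2}$. Hence
$$\mathbb P\{\|H(\delta)\|_*\le3td^{3/2}\}\le(Ct)^n. \tag{20}$$

*The dense part.* Let $\beta$ be the $s$th largest $|\delta_i|$. Normalize $\sum_i\min(\delta_i^2,\beta^2)=1$, which forces $\beta^2\le1/s$, and suppose that $\|\delta\|_\infty\le p^{10}$.

Round each coordinate randomly and without bias to $(t/\sqrt p)\mathbb Z$, a device used by Livshyts (2021). Since $\max_i\|g_i\|^4\le4d^2$ w.h.p., some rounding changes $H(\delta)$ by at most $2td^{3/2}$ in nuclear norm. For $t\le1/2$, the rounded vector satisfies the hypothesis of (20).

There are at most $p^{Cs}(C/t)^p$ rounded vectors. For a small constant $t$, the union bound succeeds because $n/p\to a^2/2>1$. Including the vectors excluded by the bound $p^{10}$, we obtain for all $\delta$
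$$k^{3/2}\|\delta''\|_{\ell_2}\le C\|H(\delta)\|_*+p^{-8}\|\delta\|_\infty. \tag{21}$$

*The sparse part.* Let $H^\circ(\delta)=\sum_i\delta_iX_i$. Taking the trace of $H(\delta)$ gives
$$d\Big|\sum_i\delta_i\Big|\le\|H(\delta)\|_*+C\sqrt{k\log p}\,\|\delta'\|_{\ell_1}+Ck^{3/2}\|\delta''\|_{\ell_2}.$$
By (16), it follows that
$$\|H^\circ(\delta')\|_*\le2\|H(\delta)\|_*+C\sqrt{k\log p}\,\|\delta'\|_{\ell_1}+Ck^{3/2}\|\delta''\|_{\ell_2}. \tag{22}$$

Let $Q=H^\circ(\operatorname{sign}\delta')$. A union bound over Gaussian submatrices with $s$ rows gives $\|Q\|\le Ck\log p$, uniformly in $\delta$. Polarizing (17),
$$d^2\|\delta'\|_{\ell_1}\le\operatorname{tr}(QH^\circ(\delta'))+Ck^{2+1/6}\|\delta'\|_{\ell_2}\le Ck^{7/6}\|H^\circ(\delta')\|_*.$$
Combine this with (21) and (22), and absorb the lower-order terms, to obtain (18). ∎

**Lemma 3.** *For every $\tau>0$,*
$$\Phi:=\sup_{h\in C_c^\infty}\frac{\Gamma_\tau(h)^2}{N_\tau(h)}\ge\frac{a^2}\tau.$$

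*Proof.* Assume $\Phi<\infty$ and write $\mu=\mu_\tau$. There is $\xi\in L^2(\mu)$ with $\|\xi\|^2=\Phi$ and $\Gamma_\tau(h)=\int h\xi\,d\mu$. By (8) and dominated convergence, this identity extends to $h(y)=(z-y)^{-1}$. With $G(z)=\int(z-y)^{-1}d\mu(y)$, it reads
$$G(z)^2=\int\frac{\xi(y)}{z-y}\,d\mu(y).$$

Write $G(x+\mathrm i\eta)=u-\mathrm iv$. As in Shlyakhtenko and Tao (2022), taking imaginary parts and applying Cauchy–Schwarz gives $4\int u^2v\,dx\le\pi\Phi$.

By (8) and the residue theorem,
$$\int G(x+\mathrm i\eta)^3(1+x^2/E^2)^{-2}\,dx=O(E^{-1/2}).$$
Taking imaginary parts and letting $E\to\infty$ gives $\int v^3\le3\int u^2v$. So the Poisson smoothing $\rho_\eta=v/\pi$ of $\mu$ satisfies
$$\Phi\ge\frac{4\pi^2}3\int\rho_\eta^3. \tag{23}$$

The eigenvalues $y_1\le y_2\le\cdots$ of $L+Z$ follow Dyson Brownian motion in $\tau$, with drift $k^{-1}\sum_{j\ne i}(y_i-y_j)^{-1}$ and variance rate $2/k$ (Anderson, Guionnet and Zeitouni, 2010, Section 4.3). Let $\bar y$ be the mean of the lowest $d$ eigenvalues, and let $Q=\sum_{i\le d}(y_i-\bar y)^2$. Initially $Q=0$, and its drift is
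$$\frac{(d-1)(d+2)}k+\frac2k\sum_{j>d}\sum_{i\le d}\frac{y_i-\bar y}{y_i-y_j}.$$
Each inner sum is nonpositive, because $y\mapsto(y-y_j)^{-1}$ decreases on $y<y_j$. Thus $\mathbb EQ/k\le\tau a^2+o(1)$.

For $y_0\in\mathbb R$, define the semicircle density of mass $a$
$$\sigma_{y_0}(y)=\frac{\sqrt{(4\tau a-(y-y_0)^2)_+}}{2\pi\tau},\qquad I_0:=\int\sigma_{y_0}^3=\frac{3a^2}{4\pi^2\tau}.$$
Choosing $y_0=\bar y$ gives
$$\int\sigma_{\bar y}^2\,d\mu_{L+Z}\ge\frac{4\tau ad/k-Q/k}{4\pi^2\tau^2}.$$
For every $\eta'>0$, the right side exceeds $I_0-\eta'$ with probability bounded away from zero. The center stays bounded on this event, apart from probability $o(1)$: Ky Fan's inequality gives $\bar y\le\operatorname{tr}(V^\top ZV)/d=o(1)$, and (8) excludes very negative values. Since $\mu_{L+Z}\to\mu$ in probability, some $y_0$ satisfies $\int\sigma_{y_0}^2\,d\mu\ge I_0$.

Finally, $\rho_\eta^3\ge3\sigma_{y_0}^2\rho_\eta-2\sigma_{y_0}^3$ pointwise. Therefore $\liminf_{\eta\to0}\int\rho_\eta^3\ge I_0$, and (23) finishes the proof. ∎

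For the last lemma, fix $K$ and put $m=K\lceil k\rceil$. Let $X$ be a bounded symmetric $m\times m$ matrix with a limiting spectral measure and kernel projection $P$. Assume that $\operatorname{tr}P/k$ converges. With $X_i$ as in (16), independent of $X$, define
$$A_i=k^{-1/2}X_i,\qquad \mathcal Gx=k^{-1}\sum_ix_iA_i,\qquad(\mathcal G^*M)_i=\operatorname{tr}(A_iM).$$
Start from an independent $x_0\sim N(0,\tau_0I)$ and $Z_0=\mathcal Gx_0$. For a fixed number of steps with functions $h_t\in\mathcal F$, iterate
$$M_t=h_t(X+Z_t),\qquad x_{t+1}=x_t-b_t\mathcal G^*M_t,\qquad Z_{t+1}=\mathcal Gx_{t+1}+2b_tM_t.$$

The coefficients are defined recursively through a GOE family $(Z_t')$ with covariance
$$C_{00}=\tau_0,\qquad C_{0,t+1}=0,\qquad C_{s+1,t+1}=2b_sb_t\lim\langle h_s(X+Z_s'),h_t(X+Z_t')\rangle.$$
Here $1/b_t=\Gamma^t(h_t)$ is assumed nonzero, where $\Gamma^t(h)=\lim\Gamma_{\mu_{X+Z_t'}}(h)$.

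**Lemma 4 (State evolution).** *The following hold in probability.*

*(i) The quantities $k^{-1}\operatorname{tr}h(X+Z_t)$, $\langle h(X+Z_s),\tilde h(X+Z_t)\rangle$ and $\langle P,h(X+Z_t)\rangle$ have the same limits as for $(Z_t')$. Also, $\langle x_s,x_t\rangle\to C_{st}$.*

*(ii) For $F=h(X+Z_t)$ or $F=h(X+Z_t)-P$, there is a vector $y$ such that*
$$\|\mathcal G^*F-\Gamma^t(h)x_t-y\|_2=o(1).$$
*It satisfies $\bar y=o(1)$, $\|y\|_2^2=2|F|^2+o(1)$ and $\|y\|_q\le C_q|F|+o(1)$, where $C_q$ depends only on $q$. In particular, $x_{t+1}=-b_ty+o(1)$ when $F=M_t$.*

*Proof.* Call a symmetric-matrix-valued map $F(Z_0,\dots,Z_t)$ *regular* if $|F|$ is bounded and its first two derivatives are bounded in Frobenius norm. The Fourier representation of $h'$ shows that $h(X+Z_t)$ is regular. It also shows that gradients, with respect to $\langle\cdot,\cdot\rangle$, of smooth bounded functions of the traces in (i) are regular.

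For an operator $B$ on symmetric matrices, put $\varphi(B)=2k^{-2}\operatorname{tr}B$. Let $B_t$ be the derivative of $h_t$ at $X+Z_t$. Then $\varphi(B_t)=\Gamma_{\mu_{X+Z_t}}(h_t)+o(1)$.

If $B$ is bounded and independent of $g_i$, the Gaussian Poincaré inequality gives
$$k^{-1}\operatorname{tr}(A_i\,BA_i)=\varphi(B)+O(k^{-1/2}) \tag{24}$$
in every $L^q$. By (16), $\mathcal G\mathcal G^*$ is bounded outside an event of superpolynomially small probability. That event does not affect any moment estimate below.

*Step 1. Removing one row.* A superscript $(i)$ denotes the run with $A_i$ replaced by zero. The actual run is obtained from it by adding $k^{-1}x_{s,i}A_i$ to $Z_s$ at each time $s$. Since $\|A_i\|_F=O(\sqrt k)$, induction shows that $x_{s,i}$ has bounded moments and that $\|Z_t-Z_t^{(i)}\|_F=O(k^{-1/2})$.

Let $J_{ts}$ be the linear response of $Z_t$ to an addition at time $s$. Thus $J_{ss}=\mathrm{Id}$, $\xi_{ss}=0$, and
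$$\xi_{t+1,s}=\xi_{ts}-b_t\mathcal G^*B_tJ_{ts},\qquad J_{t+1,s}=\mathcal G\xi_{t+1,s}+2b_tB_tJ_{ts}.$$
Removing a row changes $J_{ts}$, and the derivative of any regular map, by $O(k^{-1/2})$ in operator norm plus a bounded operator of bounded rank. So it changes $\varphi$ of their products by $o(1)$.

Taylor expansion gives
$$Z_t-Z_t^{(i)}=k^{-1}\sum_{s\le t}x_{s,i}J_{ts}^{(i)}A_i+O(k^{-1})$$
in Frobenius norm. By (24), every regular $F$ therefore satisfies, in $L^2$,
$$\operatorname{tr}(A_iF)=\operatorname{tr}(A_iF^{(i)})+\sum_{s\le u\le t}\varphi(\partial_uF\,J_{us})\,x_{s,i}+o(1). \tag{25}$$

We prove (i) by induction on time, together with the claim
$$\varphi(BJ_{us})=o(1)\qquad(s<u) \tag{26}$$
for every derivative $B$ of a regular map.

*Step 2. The response vanishes.* Suppose that (i) and (26) hold up to time $t$. Then $b_u\varphi(B_u)\to1$ for $u\le t$. Fix $s\le t$ and a row $j$, and put $v=k^{-1}BA_j$ and $y_u=(\xi_{us}v)_j$. Separating row $j$ in the linear recursion and applying (24) gives
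$$y_{u+1}=y_u-b_u\Big(\varphi(B_uJ_{us}B)+\sum_{s<u'\le u}\varphi(B_uJ_{uu'})\,y_{u'}\Big)+o(1).$$
The terms with $u'<u$ vanish by (26). The term with $u'=u$ cancels $y_u$, and $y_s=0$. Hence $y_{t+1}=-b_t\varphi(B_tJ_{ts}B)+o(1)$.

By cyclicity of the trace, $\varphi(B\mathcal G\xi_{t+1,s})$ is twice the average of $y_{t+1}$ over $j$. It therefore cancels $2b_t\varphi(BB_tJ_{ts})$. This proves (26) at time $t+1$.

*Step 3. Gaussian behavior.* By (25) and (26),
$$x_{u+1,i}=-b_u\operatorname{tr}(A_iM_u^{(i)})+o(1)\qquad(u\le t). \tag{27}$$
Conditionally on the other rows, the variables $\operatorname{tr}(A_iF^{(i)})$ are centered. Their covariances are $2\langle F^{(i)},\widetilde F^{(i)}\rangle$, and their $L^q$ norms are at most $C_q|F^{(i)}|$.

Removing a second row changes these variables by $O(k^{-1})$. Thus, after centering at their conditional means, polynomial functions of them for distinct rows have covariance $o(1)$. Their empirical moments therefore obey a law of large numbers. This gives $\langle x_s,x_u\rangle\to C_{su}$.

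Next, for regular $F$,
$$\langle Z_{u+1},F\rangle=p^{-1}\sum_ix_{u+1,i}\operatorname{tr}(A_iF)+2b_u\langle M_u,F\rangle.$$
Insert (25)–(27) and take expectations. The term $\operatorname{tr}(A_iF^{(i)})$ contributes $-2b_u\mathbb E\langle M_u,F\rangle+o(1)$, which cancels the last term. For $Z_0$, the corresponding contribution is zero by independence. Hence
$$\mathbb E\langle Z_u,F\rangle=\sum_sC_{us}\,\mathbb E\varphi(\partial_sF)+o(1)\qquad(u\le t+1). \tag{28}$$

An independent GOE family $Z'$ satisfies (28) exactly. Let $\Psi$ be a smooth bounded function of the traces in (i). Differentiating $\mathbb E\Psi(\sqrt v\,Z+\sqrt{1-v}\,Z')$ in $v$ and applying (28) gives $o(1)/\sqrt v$. Integration shows that $\mathbb E\Psi(Z)-\mathbb E\Psi(Z')\to0$. The Gaussian traces converge to constants, so (i) holds at time $t+1$.

This completes the induction. Part (ii) follows from (25), (26) and the law of large numbers above, with $y_i=\operatorname{tr}(A_iF^{(i)})$. ∎
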